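\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Frames and principal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T15, 16D40, 58B34}

\begin{abstract}
The existence problem for principal extensions, or non-commutative principal bundles with a structure coalgebra, is considered. It is shown that every finitely generated projective module over any algebra over a field is associated to a principal extension of that algebra. Thus every non-commutative vector bundle has a frame bundle. For a non-zero module over a base of countable dimension, the structure coalgebra can be taken to be that of $GL_n$. The algebra extensions that become principal after passing to $2\times 2$ matrices and adjoining Laurent variables are also determined. They are exactly those that are projective and split on each side. The structure coalgebra, and the modules associated to its simple comodules outside a reserved set, can be prescribed in advance. As a by-product, two questions of Schauenburg and Schneider on the Doi-Koppinen origin of coalgebra-Galois extensions are answered.
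\end{abstract}
\maketitle

\section{Introduction}

Among the coalgebra-Galois extensions of \cite{BrzMaj}, \cite{BrzHaj:coa}, the {\em principal extensions} were singled out in \cite{BrzHaj:che} as the algebraic model of a non-commutative principal bundle. In \cite{Brz:Gal} they are the guiding example of a principal comodule. Two results of \cite{BrzHaj:che} support the geometric interpretation. If $B\subseteq R$ is a principal extension with structure coalgebra $C$, then, on each side, $R$ is a projective $B$-module containing $B$ as a direct summand. Moreover, the module $\Hom^C(V,R)$ associated to a finite dimensional comodule $V$ is finitely generated and projective, so it is a non-commutative vector bundle.

In classical geometry one can also go the other way, since every vector bundle is associated to its bundle of frames. The criteria of Schneider type in \cite{SchSch} and \cite[Theorem~4.6]{Brz:Gal} do not address this, because they start from a given coaction or entwining. The purpose of this paper is to construct the coaction, and thereby to prove converses of both results of \cite{BrzHaj:che}.

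The first problem is to decide which extensions $B\subseteq A$ can be made principal. In Section~\ref{sec.main} we show that, up to a trivial change of the fibre, the necessary condition of \cite{BrzHaj:che} is sufficient. For instance, let $A$ be countably generated over $B$ on each side, and let $C$ be the coalgebra of functions on any non-abelian connected reductive group over an algebraically closed field. Then $A[t,t^{-1}]$ can be made into a principal $C$-extension of $B$ if and only if $A/B$ is projective as a left and as a right $B$-module. The general statement, Theorem~\ref{thm.main}, has no restriction on cardinality, covers tori and compact quantum groups, and controls the associated modules.

The second problem is the existence of frame bundles. In Section~\ref{sec.frame} we prove that {\em the modules associated to principal extensions of an algebra $B$ are exactly the finitely generated projective $B$-modules}. One extension can be chosen to produce all of them, so that the Chern-Galois character of \cite{BrzHaj:che} computes the Chern character on the whole of $K_0(B)$. The closest earlier results concern coactions that are algebra maps. Such bundles are reconstructed from monoidal functors with values in bimodules \cite{Ulb}, \cite{Sch:big}, and Wagner \cite{Wag} recovers a non-commutative principal $SO(n)$-bundle from its standard associated bimodule. A bimodule structure is indispensable in that setting, and a projective module need not have one. The use of coalgebras is therefore essential for our result.

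The third problem is whether coalgebra-Galois extensions go beyond those built from a comodule algebra and a module coalgebra of a bialgebra or a Hopf algebra. This is left open in \cite[Section~1]{SchSch}. In Section~\ref{sec.dk} we show that they do, even in the setting of \cite[Theorem~4.6]{Brz:Gal}.

Our method is to replace the coaction by a pair of matrix-valued maps on $C$, which we call a {\em frame}. This combines the cleaving maps of \cite{Brz:mod} with the idempotents of \cite[Theorem~3.1]{BrzHaj:che}. One of the two maps has to present the total algebra as a left module, and the other has to present it as a right module. We enlarge a frame on the two sides alternately, using new variables to keep one side independent while the other is being filled. For frame bundles we also use Bergman's construction \cite{Ber:uni} that makes two projective modules isomorphic.

The coactions obtained in this way depend on many choices, and no compatibility with a product on $C$ or with a $*$-structure is claimed. Coalgebras with only finitely many simple comodules are not covered by the main theorem. We also reserve an infinite set of simple comodules whose associated modules are free, and we do not determine what can be prescribed on all simple comodules at once.

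\section{Review of principal extensions and associated modules}

We work over a field $k$, and $\ot$ means $\ot_k$. Algebras are associative, unital and non-zero. The coproduct and the counit of a coalgebra are written $\Delta(c)=c\sw1\ot c\sw2$ and $\eps$, with summation understood. Comodules are right comodules unless stated otherwise. For an abelian group $\Gamma$ we put $A[\Gamma]=A\ot k[\Gamma]$. A {\em new variable} is always central and invertible. An algebra is embedded in its matrix algebras by scalar matrices.

\begin{definition}[{\cite[Definition~2.1]{BrzHaj:che}}]\label{def.princ}
Let $C$ be a coalgebra with a group-like element $e$. An algebra extension $B\subseteq R$ with a coaction $\varrho:R\to R\ot C$ is a {\em principal $C$-extension} if the following hold.
\begin{enumerate}
\item $B=\{s\in R\mid \varrho(sr)=s\varrho(r)\text{ for all }r\in R\}$, and the map $\can:R\ot_BR\to R\ot C$, $r\ot r'\mapsto r\varrho(r')$, is bijective.
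\item The product $B\ot R\to R$ has a left $B$-linear, $C$-colinear section.
\item The map $\psi:C\ot R\to R\ot C$, $c\ot r\mapsto\can(\can^{-1}(1\ot c)r)$, is bijective.
\item $\varrho(r)=\psi(e\ot r)$ for all $r\in R$.
\end{enumerate}
The left $B$-module $\Hom^C(V,R)$ is said to be {\em associated} to the finite dimensional comodule $V$.
\end{definition}

We call an extension $B\subseteq A$ {\em split projective} if $A/B$ is projective as a left and as a right $B$-module. Equivalently, on each side, $A$ is projective and $B$ is a direct summand of $A$.

\begin{theorem}[{\cite[Theorems~2.5 and 3.1]{BrzHaj:che}}]\label{thm.bh}
A principal extension is split projective, and its associated modules are finitely generated and projective.
\end{theorem}

In particular, $R$ is flat as a right $B$-module. Hence there are isomorphisms of left $R$-modules
\begin{equation}\label{eq.triv}
R\ot_B\Hom^C(V,R)\simeq\Hom^C(V,R\ot_BR)\simeq\Hom^C(V,R\ot C)\simeq R^{\dim V}.
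\end{equation}

We say that $C$ has a {\em matrix coradical} if all its simple subcoalgebras are matrix coalgebras. This is automatic if $k$ is algebraically closed, and it holds for the coordinate coalgebra $\cO(GL_n)$ over any field \cite[II.2]{Jan}. Simple comodules are taken up to isomorphism. A simple comodule $V$ of such a coalgebra has a basis $v_1,\dots,v_n$ with coaction $v_j\mapsto\sum_iv_i\ot c_{ij}$, where the $c_{ij}$ form a basis of a simple subcoalgebra $C_V$. The one-dimensional comodule given by $e$ is denoted by $k_e$.

We use the following standard facts \cite[Sections~5.2 and 5.4]{Mon}. A coalgebra with a matrix coradical has a coalgebra projection onto its coradical $\bigoplus_VC_V$. For a subcoalgebra $D\subseteq C$, the wedge
$$D\wedge D=\Delta^{-1}(D\ot C+C\ot D)$$
is a subcoalgebra that contains $D$ and has the same simple subcoalgebras as $D$. A finite dimensional subcoalgebra whose coradical lies in $D$ is contained in a subcoalgebra obtained from $D$ by finitely many such wedges.

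\section{Frames}\label{sec.frames}

This section reduces the construction of a principal extension to a problem about modules. Let $\Row(R)$, $\Col(R)$ and $\Mat(R)$ denote the rows, columns and matrices over $R$, indexed by the positive integers, with finitely many non-zero entries. We embed $R$ in each of them in the first position. For linear maps $f,g$ from a coalgebra to these spaces, $(f*g)(c)=f(c\sw1)g(c\sw2)$ is defined by matrix multiplication.

\begin{definition}
Let $B\subseteq R$ be an algebra extension and let $D$ be a coalgebra. A {\em frame} on $D$ with values in $R$ is a pair of linear maps $x:D\to\Col(R)$ and $y:D\to\Row(R)$ such that $y*x=\eps$ and the map $p=x*y$ takes values in $\Mat(B)$.
\end{definition}

For any frame, $p*p=p$, $p*x=x$ and $y*p=y$. Therefore
$$\pi:\Row(B)\ot D\to\Row(B)\ot D,\qquad \beta\ot c\mapsto\beta p(c\sw1)\ot c\sw2,$$
is an idempotent, left $B$-linear, colinear map. Denote its image by $P(D)$. Symmetrically, let $Q(D)\subseteq D\ot\Col(B)$ be the image of $c\ot\beta\mapsto c\sw1\ot p(c\sw2)\beta$. It is a right $B$-module and a left $D$-comodule. Let
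$$X:P(D)\to R,\qquad Y:Q(D)\to R$$
be the restrictions of $\beta\ot c\mapsto\beta x(c)$ and $c\ot\beta\mapsto y(c)\beta$. Note that $X(\pi(\beta\ot c))=\beta x(c)$. The frame is called {\em split} if $X$ and $Y$ are split monomorphisms of left and right $B$-modules respectively. It is called {\em complete} if $X$ and $Y$ are bijective. Passing to opposite algebras and the co-opposite coalgebra, and transposing, interchanges the roles of $x$ and $y$.

A convolution invertible map $j:D\to R$ gives the frame $(j,j^{-1})$. In this case $p=\eps$, $P(D)=B\ot D$ and $Q(D)=D\ot B$.

\begin{proposition}\label{prop.frame}
Let $e\in C$ be group-like, and let $(x,y)$ be a complete frame on $C$ with values in $R$ such that $x(e)=1$ and $y(e)=1$. Then the coaction transported from $P(C)$ along $X$ makes $B\subseteq R$ a principal $C$-extension.
\end{proposition}

\begin{proof}
The elements $\beta x(c)$ span $R$. The coaction is left $B$-linear, and
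$$\varrho(\beta x(c))=\beta x(c\sw1)\ot c\sw2.$$
Put $\tau(c)=y(c\sw1)\ot x(c\sw2)\in R\ot_BR$, where the sum over the row and column index is understood. We claim that $r\ot c\mapsto r\tau(c)$ is the inverse of $\can$. On the one hand,
$$\can(r\tau(c))=ry(c\sw1)x(c\sw2)\ot c\sw3=r\ot c.$$
On the other hand, since $p$ has entries in $B$,
$$r\beta x(c\sw1)\tau(c\sw2)=r\beta p(c\sw1)\ot x(c\sw2)=r\ot\beta x(c).$$

The map $\beta\ot c\mapsto\beta_1\eps(c)$, composed with $X^{-1}$, is a left $B$-linear map $\lambda:R\to B$ with $\lambda(1)=1$. If $\varrho(s)=s\varrho(1)$, then $1\ot s=s\ot1$ in $R\ot_BR$ by the injectivity of $\can$. Applying $R\ot_B\lambda$ gives $s=\lambda(s)\in B$. This proves condition (1) of Definition~\ref{def.princ}. The map $\beta\ot c\mapsto\sum_i\beta_i\ot x(c)_i$, composed with $X^{-1}$, is the section required in (2).

The symmetric argument, with $Y$ in place of $X$, shows that
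$$C\ot R\to R\ot_BR,\qquad c\ot r\mapsto\tau(c)r,$$
is bijective, with inverse $y(c)\beta\ot r\mapsto c\sw1\ot y(c\sw2)\beta r$. This gives (3). Condition (4) holds because $\tau(e)=1\ot1$.
\end{proof}

The associated modules of this extension are $\Hom^C(V,P(C))$, so they depend only on $p$. The next lemma shows that they can be prescribed if completeness is not required.

\begin{lemma}\label{lem.start}
Let $C$ have a matrix coradical and let $B\subseteq A$ be an algebra extension. For each simple comodule $V$, let $E_V$ be a finitely generated projective left $B$-module with $A\ot_BE_V\simeq A^{\dim V}$. Then there is a frame $(x^0,y^0)$ on $C$ with values in $A$ such that $\Hom^C(V,P(C))\simeq E_V$ for all $V$. It can be chosen so that $x^0$ and $y^0$ equal $\eps$ on $C_V$ whenever $E_V=B^{\dim V}$.
\end{lemma}

\begin{proof}
It is enough to define the frame on each $C_V$ and to compose it with a coalgebra projection onto the coradical. Put $n=\dim V$. The colinear maps $V\to\Row(B)\ot C$ are the maps $v_j\mapsto\sum_i\beta^i\ot c_{ij}$ with $\beta^1,\dots,\beta^n\in\Row(B)$. Thus $\Hom^C(V,P(C))$ is the image of
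\begin{equation}\label{eq.image}
(\beta^i)_i\mapsto\Big(\sum_i\beta^ip(c_{il})\Big)_l .
\end{equation}
If $E_V=B^n$, take $x^0=\eps$ and $y^0=\eps$ on $C_V$. The image of \eqref{eq.image} is then $B^n$.

Otherwise write $E_V\simeq B^Nq$ with an idempotent $q\in M_N(B)$. An isomorphism $A^Nq\simeq A^n$ gives an $N\times n$ matrix $\xi$ and an $n\times N$ matrix $\eta$ over $A$ with $\xi\eta=q$ and $\eta\xi=1$. Let $x^0(c_{ij})$ be $\delta_{i1}$ times the $j$th column of $\xi$, and let $y^0(c_{ij})$ be $\delta_{j1}$ times the $i$th row of $\eta$. Then $y^0*x^0=\eps$ and $p(c_{ij})=\delta_{i1}\delta_{j1}q$, so the image of \eqref{eq.image} is isomorphic to $B^Nq$.
\end{proof}

\begin{lemma}\label{lem.retract}
Suppose that $B$ is a direct summand of $R$ as a left $B$-module. Let $(x,y)$ be a frame on $D'$ with values in $R$, and let $D\subseteq D'$ be a subcoalgebra, possibly zero. Then $P(D)$ is a direct summand of $P(D')$, and
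$$\widehat X:P(D')/P(D)\to R\ot(D'/D),\qquad \beta\ot c\mapsto\beta x(c\sw1)\ot c\sw2,$$
is a split monomorphism of left $B$-modules. The symmetric statement holds for $Q$.
\end{lemma}

\begin{proof}
The quotient $P(D')/P(D)$ is the image of the idempotent induced by $\pi$ on the free module $\Row(B)\ot(D'/D)$, so it is projective. Let $\lambda:R\to B$ be a left $B$-linear retraction, applied to rows entrywise. The left $B$-linear map
$$R\ot D'\to P(D'),\qquad r\ot c\mapsto\pi\big(\lambda(ry(c\sw1))\ot c\sw2\big),$$
sends $R\ot D$ into $P(D)$. It sends $\beta x(c\sw1)\ot c\sw2$ to $\pi(\beta p(c\sw1)\ot c\sw2)=\pi(\beta\ot c)$. Hence it induces a retraction of $\widehat X$.
\end{proof}

\section{The existence of principal extensions}\label{sec.main}

We now come to the main result. It says that, once Laurent variables are adjoined, Theorem~\ref{thm.bh} and the isomorphism \eqref{eq.triv} give the only obstructions.

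\begin{theorem}\label{thm.main}
Let $\kappa$ be an infinite cardinal. Let $C$ be a coalgebra of dimension $\kappa$ with a matrix coradical and a group-like element $e$, and let $J$ be a set of $\kappa$ simple comodules different from $k_e$. For each simple comodule $V$ let $E_V$ be a left $B$-module, with $E_V=B^{\dim V}$ for $V=k_e$ and for $V\in J$.

Let $B\subseteq A$ be an algebra extension such that $A$ is generated by at most $\kappa$ elements as a left and as a right $B$-module. Assume that either all members of $J$ have dimension greater than one, or $A=M_2(A_0)$ for an extension $B\subseteq A_0$. Let $\Gamma$ be a free abelian group of rank $\kappa$; if $\kappa$ is countable, $\Gamma=\Z$ is also allowed. Then the following are equivalent.
\begin{enumerate}
\item The extension $B\subseteq A$ is split projective, and each $E_V$ is finitely generated and projective with $A\ot_BE_V\simeq A^{\dim V}$.
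\item There is a coaction that makes $B\subseteq A[\Gamma]$ a principal $C$-extension with $\Hom^C(V,A[\Gamma])\simeq E_V$ for all simple comodules $V$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, in which we assume (1). After shrinking $J$, we may suppose that either all its members have dimension greater than one, or all have dimension one and $A=M_2(A_0)$. Fix a frame $(x^0,y^0)$ as in Lemma~\ref{lem.start} and put $p=x^0*y^0$.

By a {\em partial frame} we mean a split frame $(x,y)$ on a subcoalgebra $D\ni e$ such that $x*y=p|_D$, $x(e)=1$ and $y(e)=1$, with values in an algebra $R$ obtained from $A$ by adjoining at most $\kappa$ new variables. Note that $B\subseteq R$ is split projective. An {\em enlargement} of $(x,y)$ is a partial frame on some $D'\supseteq D$ that restricts to $(x,y)$ and has values in an algebra $R'=R[\Lambda]$ obtained by adjoining further variables.

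We use the following elementary observations.
\begin{enumerate}
\item[(A)] Let $f:M_1\oplus M_2\to R'$ be a left, or right, $B$-linear map. If $f$ restricts to a split monomorphism $M_1\to R$ and induces a split monomorphism $M_2\to R'/R$, then $f$ is a split monomorphism. Indeed, $R$ is a bimodule summand of $R'$, and $f$ is triangular.
\item[(B)] If a subspace $U\subseteq k[\Lambda]$ does not contain $1$, then $R\ot U\to R'/R$ is a split monomorphism of $B$-bimodules.
\item[(C)] If $\Lambda=\bigoplus_\alpha\Lambda_\alpha$, then $\bigoplus_\alpha R[\Lambda_\alpha]/R$ is a bimodule summand of $R'/R$.
\end{enumerate}

\begin{lemma}\label{lem.wedge}
A partial frame on $D$ can be enlarged to any subcoalgebra $D'$ with $D\subseteq D'\subseteq D\wedge D$, using $\dim D'/D$ new variables.
\end{lemma}

\begin{proof}
The map $g=y^0*x:D\to R$ has convolution inverse $y*x^0$, and $x=x^0*g$, $y=g^{-1}*y^0$. The restriction map $\Hom(D',R)\to\Hom(D,R)$ of convolution algebras is surjective, and its kernel has square zero. Hence $g$ extends to an invertible map $\tilde g:D'\to R$. Put $\tilde x=x^0*\tilde g$ and $\tilde y=\tilde g^{-1}*y^0$.

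Let $\delta:D'\to k[\Lambda]$ vanish on $D$ and send a basis of $D'/D$ to distinct new variables. Then $\delta*\delta=0$, so
$$x'=\tilde x*(\eps+\delta),\qquad y'=(\eps-\delta)*\tilde y$$
is a frame on $D'$ that extends $(x,y)$ and satisfies $x'*y'=p|_{D'}$. The induced map $P(D')/P(D)\to R'/R$ is $(R\ot\delta)\circ\widehat X$, where $\widehat X$ is the map of Lemma~\ref{lem.retract} for $(\tilde x,\tilde y)$. By (B) it is a split monomorphism. The same argument applies to $Q$. By (A), the frame $(x',y')$ is split.
\end{proof}

\begin{lemma}\label{lem.simple}
A partial frame on $D$ can be enlarged to the sum of $D$ and any family of simple subcoalgebras not contained in $D$, using finitely many new variables for each member of the family.
\end{lemma}

\begin{proof}
The sum is direct. Fix a member $C_V$ of the family and put $n=\dim V$. Take new variables $s_i$, $u_j$ and $z_{ij}$, the last for $i\neq j$. Let $G$ be the product, in any order, of the $n\times n$ elementary matrices $1+z_{ij}e_{ij}$. Modulo terms of degree at least two,
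$$G^{\pm1}\equiv1\pm\sum_{i\neq j}z_{ij}e_{ij},$$
so all entries of $G$ and of $G^{-1}$ are non-zero.

Define $\gamma$ on $C_V$ by $\gamma(c_{ij})=s_iG_{ij}u_j$. This map is convolution invertible, and $\gamma^{-1}(c_{ij})=u_i^{-1}(G^{-1})_{ij}s_j^{-1}$. Comparing degrees in the $s_i$ and $u_j$, we see that $\gamma$ and $\gamma^{-1}$ are injective and that their images do not contain $1$.

On $C_V$ take the frame $(x^0*\gamma,\gamma^{-1}*y^0)$. Its map $X$ is $(R\ot\gamma)\circ\widehat X$, where $\widehat X:P(C_V)\to R\ot C_V$ is the map of Lemma~\ref{lem.retract} for $(x^0,y^0)$. By (B) it is a split monomorphism modulo $R$, and the same holds for $Y$. Use disjoint sets of variables for different $V$, and apply (C) and (A).
\end{proof}

The third lemma is the key step. It puts prescribed elements into the image of $X$ without destroying the splitting of $Y$.

\begin{lemma}\label{lem.absorb}
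Consider a partial frame on $D$ with values in $R$. Let $(a_\alpha)$ be a family of elements of $R$ whose classes form a basis of a direct summand of the left $B$-module $R/X(P(D))$. Assign to each $\alpha$ four comodules $V\in J$ with $C_V\not\subseteq D$, using no comodule twice. Then there is an enlargement to the sum $D'$ of $D$ and some of these $C_V$ such that $a_\alpha\in X(P(D'))$ for all $\alpha$. It uses finitely many new variables for each $\alpha$. The symmetric statement holds for $Y$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu:R\to B$ be a left and a right $B$-linear retraction respectively. Since $B\subseteq X(P(D))$, we may replace $a_\alpha$ by $a_\alpha+1-\mu(a_\alpha)$, and so assume that $\mu(a_\alpha)=1$.

Fix $\alpha$ and write $a=a_\alpha$. We construct a sum $C_\alpha$ of some of the assigned coalgebras, a basis $c_0,\dots,c_m$ of $C_\alpha$, and a convolution invertible map $h:C_\alpha\to R[\Lambda_\alpha]$ with the following properties.
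\begin{enumerate}
\item[(i)] $h(c_0)=a$.
\item[(ii)] The classes of $h(c_1),\dots,h(c_m)$ form a basis of a direct summand of the left $B$-module $R[\Lambda_\alpha]/R$.
\item[(iii)] The classes of $h^{-1}(c_0),\dots,h^{-1}(c_m)$ form a basis of a direct summand of the right $B$-module $R[\Lambda_\alpha]/R$.
\end{enumerate}
This suffices. Indeed, $p=\eps$ on $C_\alpha$, so the frame can be extended by $(h,h^{-1})$ on each $C_\alpha$. By (i) and the hypothesis on the $a_\alpha$, the new map $X$ restricts to a split monomorphism $P(D)\oplus\bigoplus_\alpha(B\ot c_0)\to R$. By (ii), (C) and (A), it is a split monomorphism on all of $P(D')$. By (iii), (C) and (A), so is $Y$.

{\em Case 1: the members of $J$ have dimension greater than one.} We use one assigned comodule $V$, of dimension $n\geq2$, and put $C_\alpha=C_V$ and $c_0=c_{11}$. The remaining basis elements are the other $c_{ij}$. Let $\sigma$ be the transposition $(1\,2)$, and put
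$$W=\begin{pmatrix}a&1\\1&0\end{pmatrix}\oplus1_{n-2},\qquad\text{so that}\qquad W^{-1}=\begin{pmatrix}0&1\\1&-a\end{pmatrix}\oplus1_{n-2}.$$
Take new variables $z_{il}$ for $i\geq2$, $l\neq i$, and $z'_{lj}$ for $j\geq2$, $l\neq j$. Let $G$ be the product of the matrices $1+z_{il}e_{il}$, let $G'$ be the product of the matrices $1+z'_{lj}e_{lj}$, and put $w=GWG'$. The first row of $G$ and the first column of $G'$ are those of the identity matrix, so $w_{11}=a$.

The entries of $w$ and $w^{-1}$ are polynomials over $R$ in the new variables. With $Z=\sum z_{il}e_{il}$ and $Z'=\sum z'_{lj}e_{lj}$, we have, modulo terms of degree at least two,
$$w\equiv W+ZW+WZ',\qquad w^{-1}\equiv W^{-1}-Z'W^{-1}-W^{-1}Z.$$
If $j=\sigma(i)$, then $w_{ij}$ and $(w^{-1})_{ij}$ have constant term $1$. If $j\neq\sigma(i)$, we read off the following coefficients.
$$
\begin{array}{c|c|c|c}
\text{entry}&\text{position}&\text{monomial}&\text{coefficient}\\ \hline
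w_{ij}&i\geq2&z_{i\sigma(j)}&1\\
w_{ij}&i=1,\ j\geq3&z'_{2j}&1\\
(w^{-1})_{ij}&j\neq2&z'_{i\sigma(j)}&-1\\
(w^{-1})_{ij}&j=2,\ i\geq3&z_{i2}&-1\\
(w^{-1})_{ij}&i=j=2&1&-a
\end{array}
$$
This selects a monomial in every entry of $w$ other than $w_{11}$, and in every entry of $w^{-1}$. The monomial selected in $(w^{-1})_{11}$ is $z'_{12}$, which is not constant.

Take further variables $s_2,\dots,s_n,u_2,\dots,u_n$, put $s_1=u_1=1$, and define
$$h(c_{ij})=s_iw_{ij}u_j,\qquad\text{so that}\qquad h^{-1}(c_{ij})=u_i^{-1}(w^{-1})_{ij}s_j^{-1}.$$
For $(i,j)\neq(1,1)$, the element $h(c_{ij})$ contains with coefficient $1$ a non-constant monomial that occurs in no other $h(c_{i'j'})$. Taking the coefficients of these monomials and applying $\lambda$ gives left $B$-linear functionals on $R[\Lambda_\alpha]/R$ dual to these $h(c_{ij})$. This proves (ii). Likewise, every $h^{-1}(c_{ij})$ contains a non-constant monomial that occurs in no other $h^{-1}(c_{i'j'})$, with coefficient $1$, $-1$ or $-a$. Since $\mu(1)=\mu(a)=1$, applying $\pm\mu$ to these coefficients proves (iii).

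{\em Case 2: the members of $J$ have dimension one.} Now $R=M_2(R_0)$, and $B$ is a direct summand of $R_0$ on each side. Write $a=(a_{ij})$, take new variables $s_1,\dots,s_8$, and put
\begin{align*}
w_1&=\begin{pmatrix}s_1&a_{12}-s_5-s_7\\0&s_2\end{pmatrix},&
w_2&=\begin{pmatrix}s_3&0\\a_{21}-s_6-s_8&s_4\end{pmatrix},\\
w_3&=\begin{pmatrix}a_{11}-s_1-s_3&s_5\\s_6&0\end{pmatrix},&
w_4&=\begin{pmatrix}0&s_7\\s_8&a_{22}-s_2-s_4\end{pmatrix}.
\end{align*}
These are units of $R[\Lambda_\alpha]$ with sum $a$. Let $C_\alpha$ be spanned by the four assigned group-like elements $g_1,\dots,g_4$, and put $h(g_i)=w_i$. Take $c_0=g_1+\dots+g_4$, and let $g_2,g_3,g_4$ be the remaining basis elements. Then (i) holds.

Modulo $R$, the matrices $w_2,w_3,w_4$ are $k$-linearly independent matrices over $k[\Lambda_\alpha]/k$. Since $B$ is a direct summand of $R_0$, this gives (ii). The matrix $w_i^{-1}$ has an entry equal to $s_{2i-1}^{-1}$, and no other $w_l^{-1}$ involves a negative power of $s_{2i-1}$. This gives right $B$-linear functionals dual to the $w_i^{-1}$, and hence (iii).
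\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(2)$\Rightarrow$(1) The bimodule $A/B$ is a direct summand of $A[\Gamma]/B$, so Theorem~\ref{thm.bh} gives the assertions about projectivity. The isomorphism $A\ot_BE_V\simeq A^{\dim V}$ follows from \eqref{eq.triv} by extending scalars along the augmentation $A[\Gamma]\to A$.

(1)$\Rightarrow$(2) By Proposition~\ref{prop.frame} and Lemma~\ref{lem.start}, it is enough to find a complete frame on $C$ with values in $A[\Gamma]$ such that $x*y=p$, $x(e)=1$ and $y(e)=1$. We obtain it as the union of a sequence of enlargements of the partial frame on $ke$ with values in $A$. The maps $X$ and $Y$ of such a union are automatically injective. We use Eilenberg's observation that a projective module with at most $\kappa$ generators that has $B^{(\kappa)}$ as a direct summand is isomorphic to $B^{(\kappa)}$.

Suppose first that $\Gamma$ has rank $\kappa$. Partition $J$ into sets $J_1,J_2,\dots$ of cardinality $\kappa$. By Lemma~\ref{lem.simple} there is a partial frame on $D_0=\bigoplus_{V\notin J}C_V$, with values in an algebra $R^0$. Assume that a partial frame on $D_{m-1}$ with values in $R^{m-1}$ is given, and that $D_{m-1}$ contains no $C_V$ with $V\in J_m\cup J_{m+1}\cup\cdots$. Here the superscripts on $R$ are indices. For odd $m$ proceed in three steps.
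\begin{enumerate}
\item[(a)] Adjoin $\kappa$ new variables to $R^{m-1}$, obtaining $R$. The left module $R/X(P(D_{m-1}))$ is the direct sum of $R^{m-1}/X(P(D_{m-1}))$ and $\kappa$ copies of $R^{m-1}$, so it is isomorphic to $B^{(\kappa)}$. Apply Lemma~\ref{lem.absorb} to lifts of a basis, using members of $J_m$. The image of $X$ then contains $R^{m-1}$.
\item[(b)] Add the $C_V$ for the unused members of $J_m$, by Lemma~\ref{lem.simple}.
\item[(c)] Pass from the resulting subcoalgebra $D$ to $D_m=D\wedge D$, by Lemma~\ref{lem.wedge}.
\end{enumerate}
For even $m$ do the same with $Y$ in place of $X$. Let $R^m$ be the resulting algebra. Each stage adds $\kappa$ variables, so $\bigcup_mR^m=A[\Gamma]$. By (b) and (c), $\bigcup_mD_m=C$. By (a), the maps $X$ and $Y$ of the union are surjective.

Now let $\kappa$ be countable and $\Gamma=\Z$. We keep $R=A[t,t^{-1}]$ fixed and use only finite dimensional subcoalgebras $D$. Suppose that an enlargement to a finite dimensional $D'$ uses finitely many new variables $t_1,\dots,t_r$. Its values involve a finite set $\Omega$ of monomials in $t,t_1,\dots,t_r$. For large $N$, the substitution $t_i\mapsto t^{N^i}$ is injective on $\Omega$. It is an algebra map that fixes $R$ and carries the bimodule summand $A\ot k\Omega$ isomorphically onto a bimodule summand of $R$. It therefore produces an enlargement with values in $R$. Thus, for finite data, all three lemmas can be applied without changing $R$.

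We claim that any of the following three tasks can be carried out by an enlargement to a finite dimensional subcoalgebra.

First, a given $r\in R$ can be put into the image of $X$. The module $X(P(D))$ involves only finitely many powers of $t$, so $R/X(P(D))$ has $B^{(\kappa)}$ as a direct summand and is free. Apply Lemma~\ref{lem.absorb} to lifts of the finitely many basis elements needed to express the class of $r$. Unused members of $J$ are available because $D$ is finite dimensional. Second, by symmetry, $r$ can be put into the image of $Y$.

Third, a given $c\in C$ can be put into $D$. Choose a finite dimensional subcoalgebra $F$ containing $D$ and $c$. Add the simple subcoalgebras of $F$ by Lemma~\ref{lem.simple}. Then reach $F$ by finitely many steps from $D$ to $(D\wedge D)\cap F$, using Lemma~\ref{lem.wedge}.

Carry out these tasks in turn for a countable set of left generators of $R$, a countable set of right generators of $R$, and a basis of $C$. The union is a complete frame.
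\end{proof}

Taking all the $E_V$ to be free, we obtain a description of the extensions that are stably principal.

\begin{corollary}\label{cor.recog}
For an algebra extension $B\subseteq A$ the following are equivalent.
\begin{enumerate}
\item $B\subseteq A$ is split projective.
\item For some coalgebra $C$ and some free abelian group $\Gamma$, the algebra $M_2(A)[\Gamma]$ can be made into a principal $C$-extension of $B$.
\item For some coalgebra $C$ and some free abelian group $\Gamma$, the algebra $A[\Gamma]$ can be made into a principal $C$-extension of $B$.
\end{enumerate}
Suppose that these conditions hold and that $A$ is countably generated over $B$ on each side. Then (2) holds with $\Gamma=\Z$ for every coalgebra $C$ of countable dimension that has a matrix coradical, a group-like element and infinitely many simple comodules. If infinitely many of these have dimension greater than one, then so does (3).
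\end{corollary}

\begin{proof}
Either of (2) and (3) implies (1) by Theorem~\ref{thm.bh}, since $A$ is a bimodule summand of the larger algebra that contains $B$. For the converse, apply Theorem~\ref{thm.main} to $M_2(A)$ or to $A$. For $C$ take the direct sum of $ke$ and sufficiently many $2\times2$ matrix coalgebras, or the given coalgebra in the countable case.
\end{proof}

The last part of the corollary gives (2) for $\cO(GL_1)$ and for the coalgebra of any infinite compact matrix quantum group. It gives (3) for $\cO(G)$, where $G$ is a non-abelian connected reductive group over an algebraically closed field of any characteristic.

The Laurent variables cannot be omitted. For example, the embedding $k^2\to k^3$, $(a,b)\mapsto(a,b,b)$, is split projective. It is not principal for any coalgebra, because $k^3\ot_{k^2}k^3$ is not a free $k^3$-module.

\section{Associated modules (non-commutative frame bundles)}\label{sec.frame}

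To apply Theorem~\ref{thm.main} to a given projective module, we need a split projective extension over which the module becomes free. This is supplied by a construction of Bergman \cite{Ber:uni}. We include the short deduction of the properties we need.

\begin{lemma}\label{lem.bergman}
Let $E$ be a non-zero finitely generated projective left module over an algebra $S$, and let $n\geq1$. Then there is a split projective extension $S\subseteq S'$ such that $S'\ot_SE\simeq(S')^n$ and $\dim S'\leq\max(\aleph_0,\dim S)$. Every algebra map $S\to F$ with $F\ot_SE\simeq F^n$ extends to $S'$.
\end{lemma}

\begin{proof}
Put $M=S\oplus E\oplus S^n$ and $T=\End_S(M)$, with endomorphisms acting on the right. Let $e_0,e_1,e_2$ be the three projections, and let $K\simeq k^3$ be their span. Then $e_0Te_0=S$, $e_0Te_1=E$ and $e_0Te_2=S^n$. Embed $K$ in $T'=ke_0\times M_2(k)$, with $e_1$ and $e_2$ as the diagonal matrix units. Let $U$ be the coproduct of $T$ and $T'$ over $K$.

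Choose decompositions $T=K\oplus\bar T$ and $T'=K\oplus N$ of $K$-bimodules. The normal form for coproducts over a semisimple ring \cite{Ber:mod} gives a decomposition of $T$-bimodules
$$U=T\oplus\bigoplus_{m\geq0}T\ot_KN\ot_K(\bar T\ot_KN)^{\ot_Km}\ot_KT.$$
Put $S'=e_0Ue_0$. Then $S'/S$ is a direct sum of bimodules of the form $e_0Te_i\ot e_jTe_0$, so it is projective on each side. The bound on the dimension is clear.

Since $M$ is finitely generated and projective, $Te_0\ot_Se_0T\simeq T$. Hence $S'\ot_Se_0Te_i\simeq e_0Ue_i$. Right multiplication by an off-diagonal matrix unit is an isomorphism $e_0Ue_1\simeq e_0Ue_2$, so $S'\ot_SE\simeq(S')^n$.

Finally, an isomorphism $F\ot_SE\simeq F^n$ defines a map $T'\to\End_F(F\ot_SM)$. It agrees on $K$ with the natural map from $T$. The resulting map on $U$ restricts to an algebra map $S'\to F$.
\end{proof}

\begin{theorem}\label{thm.frame}
Let $\kappa$ be an infinite cardinal and let $B$ be an algebra of dimension at most $\kappa$. Let $C$ be a coalgebra of dimension $\kappa$ with a matrix coradical and a group-like element $e$. Let $I$ be a set of simple comodules different from $k_e$ such that $\kappa$ simple comodules lie outside $I$. For a family $(E_V)_{V\in I}$ of left $B$-modules, the following are equivalent.
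\begin{enumerate}
\item Each $E_V$ is non-zero, finitely generated and projective.
\item There is a principal $C$-extension $B\subseteq R$ with $\Hom^C(V,R)\simeq E_V$ for all $V\in I$.
\end{enumerate}
If these conditions hold, then $R$ can be chosen so that every algebra map $B\to F$ with $F\ot_BE_V\simeq F^{\dim V}$ for all $V\in I$ extends to an algebra map $R\to M_2(F)$.
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) follows from Theorem~\ref{thm.bh} and \eqref{eq.triv}.

Assume (1) and well-order $I$. Starting from $B$, apply Lemma~\ref{lem.bergman} successively to the modules induced from the $E_V$, with $n=\dim V$, and take unions at limit ordinals. On each side, every algebra $S$ in this chain has a continuous filtration that starts at $B$ and has projective successive quotients over $B$. Hence $B\subseteq S$ is split projective. In particular $S\ot_BE_V\neq0$, so the construction can continue.

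The union $A_0$ is split projective over $B$, has dimension at most $\kappa$, and satisfies $A_0\ot_BE_V\simeq A_0^{\dim V}$ for $V\in I$. Put $E_V=B^{\dim V}$ for $V\notin I$. Apply Theorem~\ref{thm.main} to $A=M_2(A_0)$, taking for $J$ all simple comodules outside $I$ other than $k_e$. This gives (2) with $R=M_2(A_0)[\Gamma]$. A map $B\to F$ as in the last assertion extends to $A_0$ by Lemma~\ref{lem.bergman}, and hence gives a map $R\to M_2(F)$.
\end{proof}

For example, suppose that $B$ is an Ore domain and that each $E_V$ has rank $\dim V$. Then $R$ maps to a matrix algebra over the division ring of fractions of $B$, so it has invariant basis number.

\begin{corollary}\label{cor.frame}
Let $B$ be any algebra.
\begin{enumerate}
\item There is a principal extension of $B$ to which every finitely generated projective left $B$-module is associated. In particular, its associated modules generate $K_0(B)$.
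\item Suppose that $B$ has at most countable dimension, and let $n\geq1$. Then every non-zero finitely generated projective left $B$-module is associated, by means of the standard comodule $k^n$, to a principal extension of $B$ with structure coalgebra $\cO(GL_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take an infinite $\kappa$ not smaller than the cardinality of $B$, and let $C$ have a basis of $\kappa$ group-like elements. There are at most $\kappa$ isomorphism classes of finitely generated projective modules, so Theorem~\ref{thm.frame} realises all the non-zero ones. The zero module is associated to the zero comodule. For (2), take $I=\{k^n\}$.
\end{proof}

Neither statement holds if the coaction is required to be an algebra map. In that case every associated module is a $B$-bimodule, whereas the simple left module over $B=M_2(k)$ has no such structure.

The extension in Lemma~\ref{lem.bergman} is usually far from noetherian. Theorem~\ref{thm.main} allows any trivialising split projective extension, however, and for stably free modules there is a small one.

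\begin{corollary}\label{cor.noeth}
Let $B$ be a noetherian algebra, and let $E$ be a left module with $E\oplus B^m\simeq B^{m+n}$, where $n\geq1$. Then, for some $r$, the noetherian algebra $M_r(B)[t,t^{-1}]$ can be made into a principal $\cO(GL_n)$-extension of $B$ for which $E$ is associated to the standard comodule.
\end{corollary}

\begin{proof}
We recall why $E^r\simeq B^{rn}$ for all large $r$ (cf.\ \cite{Lam}). If $L$ is the trace ideal of $E$, then $(B/L)^m\simeq(B/L)^{m+n}$. Since $B$ is noetherian, $L=B$. Thus $E^s\simeq B^m\oplus E'$ for some $s$ and $E'$. For $ln\geq m$,
$$E^{s+l}\simeq E'\oplus B^{m+ln}\simeq E^s\oplus B^{ln}\simeq B^{(s+l)n}.$$
Take $r$ large and even, and put $A=M_r(B)$. By Morita equivalence, $A\ot_BE\simeq A^n$. Apply Theorem~\ref{thm.main} with $\Gamma=\Z$, taking $E_V=B^{\dim V}$ for all simple comodules other than the standard one.
\end{proof}

\begin{example}
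Every non-zero left ideal of the first complex Weyl algebra is stably free of rank one. Each of them, principal or not, is therefore a line bundle associated to a noetherian principal extension with structure coalgebra $\cO(GL_1)$.
\end{example}

\section{Principal extensions without Doi-Koppinen data}\label{sec.dk}

An entwining map $\psi:C\ot R\to R\ot C$ comes from a {\em Doi-Koppinen datum} over a bialgebra $H$ if $R$ is a right $H$-comodule algebra, $C$ is a right $H$-module coalgebra, and
$$\psi(c\ot r)=r\sw0\ot c\cdot r\sw1.$$
Schauenburg \cite{Sch:doi} found entwinings that are not of this form, and showed that a suitable bialgebra exists when $R$ is finite dimensional. Two questions are recorded at the end of \cite[Section~1]{SchSch}. Does the entwining of every coalgebra-Galois extension come from a Doi-Koppinen datum? For finite dimensional $R$, can $H$ always be chosen to be a Hopf algebra? A very simple complete frame shows that both answers are negative.

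\begin{proposition}\label{prop.dk}
Let $R=k\oplus N$ with $N^2=0$, and let $(v_i)_{i\neq0}$ be a basis of $N$. Put $v_0=0$. Let $C$ have a basis of group-like elements $g_i$, one for each $v_i$ including $v_0$, and put $e=g_0$. Then the coaction
$$\varrho(1+v_i)=(1+v_i)\ot g_i$$
makes $k\subseteq R$ a principal $C$-extension.
\begin{enumerate}
\item If $N$ is infinite dimensional, its entwining does not come from a Doi-Koppinen datum over any bialgebra.
\item If $2\leq\dim N<\infty$, its entwining does not come from a Doi-Koppinen datum over any Hopf algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
The units $1+v_i$ form a basis of $R$, and so do their inverses $1-v_i$. Thus $g_i\mapsto1+v_i$ defines a complete frame, and Proposition~\ref{prop.frame} applies. For $j\neq0$,
\begin{equation}\label{eq.psi}
\psi(g_i\ot v_j)=(1-v_i)\varrho(v_j)=(1+v_j-v_i)\ot g_j-(1-v_i)\ot e.
\end{equation}

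(1) For a Doi-Koppinen entwining, $\psi(C\ot v_j)$ lies in $U\ot C$ for a finite dimensional subspace $U\subseteq R$. By \eqref{eq.psi}, $U$ would contain every $1-v_i$, which is impossible.

(2) Identify $C^*\ot R$ with $\Hom(C,R)$, and define an endomorphism $\Psi$ of this space by
$$\Psi(f\ot r)(c)=(R\ot f)(\psi(c\ot r)).$$
For a Doi-Koppinen datum over a Hopf algebra with antipode $\mathsf S$, we have $\Psi(f\ot r)=r\sw1\cdot f\ot r\sw0$, where $(h\cdot f)(c)=f(c\cdot h)$. This map has the inverse $f\ot r\mapsto\mathsf S(r\sw1)\cdot f\ot r\sw0$. However, since $\dim C\geq3$, there is a non-zero $f$ with $f(e)=f(g_j)=0$. By \eqref{eq.psi}, $\Psi(f\ot v_j)=0$, a contradiction.
\end{proof}

The coalgebra in Proposition~\ref{prop.dk} is coseparable, and the entwining is bijective. Hence \cite[Theorem~4.6]{Brz:Gal} applies to extensions that are not covered by its Doi-Koppinen special case.

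\end{document}
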